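\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Comparing Definitions for the Diederich-Forn{\ae}ss Index]{A Direct Comparison of Definitions for the Diederich-Forn{\ae}ss Index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\mathbb{C}^n$ be a bounded pseudoconvex domain. Harrington proved that upper semi-continuous and Lipschitz functions give the same Diederich-Forn{\ae}ss index for $\Omega$, and that $C^2$ and $C^k$ defining functions give the same index when the boundary is $C^k$. We give short proofs of both statements. The first comes from one explicit envelope. The second comes from comparing a complex Hessian at two points of the same normal line. We need no patching of plurisubharmonic functions and no characterization of the index on the boundary.
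\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Let $\Omega\subset\mathbb{C}^n$ be a bounded pseudoconvex domain, and write $\delta(z)=\dist(z,b\Omega)$. If $b\Omega$ is $C^2$, a theorem of Diederich and Forn{\ae}ss \cite{DiFo77} provides a $C^2$ defining function $\rho$ and an exponent $0<\eta<1$ for which $-(-\rho)^\eta$ is strictly plurisubharmonic on $\Omega$. The Diederich-Forn{\ae}ss index measures how large $\eta$ can be. Its value might depend on the regularity required of $\rho$, and Harrington \cite{Har19} introduced the following indices to study this dependence.

\begin{defn}
The weak index $DF_w(\Omega)$ is the supremum of those $0<\eta<1$ for which some upper semi-continuous plurisubharmonic function $\lambda$ on $\Omega$ and some $c>1$ satisfy $-c\delta^\eta\leq\lambda\leq-\delta^\eta$.
\end{defn}

\begin{defn}
Given a family $\mathcal{F}$ of upper semi-continuous functions on $\overline\Omega$, the index $DF_{\mathcal{F}}(\Omega)$ is the supremum of those $0<\eta<1$ for which some $\rho\in\mathcal{F}$ and some $c>1$ satisfy $-c\delta\leq\rho\leq-\delta$ on $\overline\Omega$, with $-(-\rho)^\eta$ plurisubharmonic on $\Omega$.
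\end{defn}

In both definitions the supremum of the empty set is $0$. We will take $\mathcal{F}$ to be $C^k(\overline\Omega)$ or the space $\Lambda^1(\overline\Omega)$ of Lipschitz functions. Harrington calls $DF_{C^2}(\Omega)$ the strong index.

Different results call for different indices. Range's proof \cite{Ran81} of the theorem of Diederich and Forn{\ae}ss uses $C^3$ defining functions, as does Liu's reduction of the index to an inequality on the boundary \cite{Liu19}. Adachi and Yum \cite{AdYu21} work with smooth defining functions. On Lipschitz domains, the weak index is positive \cite{Har08} and gives Sobolev estimates for the Bergman projection \cite{BeCh00}. Our purpose is to give a simpler proof of the main theorem of \cite{Har19}, which relates these indices:

\begin{thm}[Harrington]
\label{thm:main}
Every bounded pseudoconvex domain $\Omega\subset\mathbb{C}^n$ satisfies $DF_{\Lambda^1}(\Omega)=DF_w(\Omega)$. If in addition $b\Omega$ is $C^k$, $2\leq k\leq\infty$, then $DF_{C^k}(\Omega)=DF_{C^2}(\Omega)$.
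\end{thm}

The two statements are Corollaries \ref{cor:weak} and \ref{cor:strong}.

For the first statement, Harrington mollifies $\lambda$ at a sequence of scales, adjusts constants so that consecutive pieces cross, and joins the pieces with a regularized maximum. We instead take the supremum of
\[
  t^{s-\eta}\lambda(z+w)-t^s
\]
over all scales $t$ and all translations $w$ that are small compared with $t$. The Lipschitz bound then follows from the triangle inequality. These functions are modeled on the pieces in \cite{Har19}. Optimizing over a scale is an idea used for Lipschitz domains by Demailly \cite{Dem87} and Harrington \cite{Har08,Har17}. Gaining continuity from translations is familiar from Walsh \cite{Wal68} and from the envelopes of McShane \cite{McS34}.

For the second statement, the proof in \cite{Har19} uses Weinstock's formula for the Hessian of the distance function and two auxiliary forms $\alpha$ and $\beta$. It characterizes the index by a differential inequality near $b\Omega$, converts this to an inequality on $b\Omega$, reverses both steps, and finally extends the resulting function to the interior. The later proof for Hermitian manifolds \cite{Har22} also passes through a boundary inequality. We keep two ingredients of \cite{Har19}: the inward shift of the weight function, and the estimate in Lemma \ref{lem:weight}, for which we give a short proof. What replaces the rest is Lemma \ref{lem:depth}. It says that, for suitably matched vectors, the complex Hessian of $-\log\delta$ can only improve, up to a small error, as we move toward the boundary along a normal. Hence the shifted weight inherits the required inequality directly, on all of $\Omega$. Expanding the Levi form along the normal is standard (see \cite{Ran81,Liu19,AdYu21}), but here the first-order term cancels and is never computed.

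Beyond basic properties of plurisubharmonic functions, we use only the two classical facts recalled in Section \ref{sec:distance}. We do not reprove the further results of \cite{Har19}, such as the interior smoothness of the Lipschitz function or the boundary characterization. Nor do we address its question of whether the weak and strong indices agree.

\section{Notation and Preliminary Computations}

We write $\nabla f$ and $\nabla^2f$ for the real gradient and Hessian of a real function $f$, and regard $\nabla f$ as a vector in $\mathbb{C}^n$. For $X\in\mathbb{C}^n$ and $s>0$, let
\[
  \partial f(z;X)=\sum_{j}\frac{\partial f}{\partial z_j}(z)X_j,\qquad
  Hf(z;X)=\sum_{j,\ell}\frac{\partial^2 f}{\partial z_j\partial\bar z_\ell}(z)X_j\bar X_\ell,
\]
and $Q_sf=Hf-s|\partial f|^2$. Since $H(-e^{-sf})=se^{-sf}Q_sf$, a $C^2$ function $-e^{-sf}$ is plurisubharmonic exactly when $Q_sf\geq0$.

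As in \cite{DiFo77}, the function $|z|^2$ gives us room for error at the cost of a smaller exponent.

\begin{lem}
\label{lem:strict}
Let $\Omega$ be bounded, let $0<s<\eta$, and let $f\in C^2(\Omega)$ satisfy $Q_\eta f\geq0$. Then there are $\eps,\kappa>0$ such that, for all $z\in\Omega$ and $X\in\mathbb{C}^n$,
\[
  Q_s(f+\eps|z|^2)(z;X)\geq\kappa\left(|X|^2+|\partial f(z;X)|^2\right).
\]
\end{lem}

\begin{proof}
Fix $s<s'<\eta$, and let $R=\sup_\Omega|z|$ and $b=|\partial f(z;X)|$. The left-hand side is at least
\[
  \eta b^2+\eps|X|^2-s(b+\eps R|X|)^2\geq(\eta-s')b^2+\left(\eps-\frac{ss'}{s'-s}R^2\eps^2\right)|X|^2,
\]
and both coefficients are positive when $\eps$ is small.
\end{proof}

\section{The Weak Diederich-Forn{\ae}ss Index}

\begin{prop}
\label{prop:weak}
Let $\Omega\subset\mathbb{C}^n$ be a bounded domain, let $0<s<\eta<1$, and let $\lambda$ be plurisubharmonic on $\Omega$ with $-c\delta^\eta\leq\lambda\leq-\delta^\eta$. Set $K=2(1+c)^{1/s}$. Then there is a Lipschitz function $\rho$ on $\overline\Omega$ such that $-K\delta\leq\rho\leq-\delta$ and $-(-\rho)^s$ is plurisubharmonic on $\Omega$.
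\end{prop}

\begin{proof}
For $z\in\Omega$, call $(y,t)\in\Omega\times(0,\infty)$ \emph{admissible} for $z$ if $K|y-z|\leq t$. Define
\[
  G(y,t)=t\left(1-t^{-\eta}\lambda(y)\right)^{1/s},\qquad
  v(z)=\inf\{G(y,t):(y,t)\text{ is admissible for }z\}.
\]
We will show that $\rho=-2v$ works.

Call an admissible pair \emph{good} for $z$ if $G(y,t)\leq K\delta(z)/2$. The pair $(z,\delta(z))$ is good, so $v(z)$ is also the infimum over good pairs. A good pair satisfies $K|y-z|\leq t\leq G(y,t)\leq K\delta(z)/2$, so $\delta(y)\geq\delta(z)/2$. With $x=2t/\delta(z)$, the bound $-\lambda(y)\geq\delta(y)^\eta$ now gives
\[
  K\geq\frac{2G(y,t)}{\delta(z)}\geq\left(x^s+x^{s-\eta}\right)^{1/s}\geq1.
\]
This shows that $\delta\leq2v\leq K\delta$. It also shows that $1/x\leq K^{s/(\eta-s)}$, so every good pair satisfies $G(y,t)/t\leq K/x\leq M$, where $M=K^{\eta/(\eta-s)}$.

Let $(y,t)$ be good for $z$, let $z'\in\Omega$, and set $t'=t+K|z-z'|$. Then $(y,t')$ is admissible for $z'$. Since $G(y,t)/t$ decreases with $t$,
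\[
  v(z')\leq G(y,t')\leq\frac{t'}{t}G(y,t)\leq G(y,t)+MK|z-z'|.
\]
Taking the infimum over good pairs, we obtain $v(z')\leq v(z)+MK|z-z'|$ for all $z,z'\in\Omega$. Hence $v$ extends to a Lipschitz function on $\overline\Omega$, which vanishes on $b\Omega$.

Finally, let $(y,t)$ be good for $z$, and let $w\in\mathbb{C}^n$ satisfy $|w|<\delta(z)/2$. The function $-G(\cdot,t)^s=t^{s-\eta}\lambda-t^s$ is plurisubharmonic on $B(y,\delta(z)/2)\subset\Omega$, and $(y+e^{i\theta}w,t)$ is admissible for $z+e^{i\theta}w$. Therefore
\[
  -G(y,t)^s\leq\frac{1}{2\pi}\int_0^{2\pi}-G(y+e^{i\theta}w,t)^s\,d\theta
  \leq\frac{1}{2\pi}\int_0^{2\pi}-v(z+e^{i\theta}w)^s\,d\theta.
\]
Taking the supremum over good pairs, we see that the continuous function $-v^s$ has the sub-mean-value property on small discs. It is therefore plurisubharmonic.
\end{proof}

\begin{cor}
\label{cor:weak}
For every bounded pseudoconvex domain $\Omega\subset\mathbb{C}^n$, we have $DF_{\Lambda^1}(\Omega)=DF_w(\Omega)$.
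\end{cor}

\begin{proof}
Setting $\lambda=-(-\rho)^\eta$ shows that $DF_{\Lambda^1}(\Omega)\leq DF_w(\Omega)$. Conversely, Proposition \ref{prop:weak} gives $s\leq DF_{\Lambda^1}(\Omega)$ whenever $0<s<DF_w(\Omega)$.
\end{proof}

\section{The Distance Function on $C^k$ Domains}
\label{sec:distance}

In this section, $\Omega$ is bounded and pseudoconvex with $C^k$ boundary, $3\leq k\leq\infty$. We recall two classical facts.

First, the signed distance to $b\Omega$ is $C^k$ near $b\Omega$, and its gradient is constant along the normal lines there (see \cite{KrPa81} or \cite[Section 14.6]{GiTr01}). Fix $r\in C^k(\mathbb{C}^n)$ that is negative on $\Omega$ and equals the signed distance near $b\Omega$, and set $\nu=\nabla r$. Then there is $d>0$ such that the points $z\in\overline\Omega$ with $\delta(z)\leq d$ are exactly the points $z=p-\tau\nu(p)$ with $p\in b\Omega$ and $0\leq\tau\leq d$, and at such a point
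\begin{equation}
\label{eq:normal}
  \delta(z)=-r(z)=\tau,\qquad\nu(z)=\nu(p),\qquad|\nu(p)|=1.
\end{equation}
In particular, $\partial r(z;\cdot)=\partial r(p;\cdot)$ and $\partial r(z;\nu(p))=\frac12$.

Second, we have Levi's condition \cite[Theorem 2.6.12]{Hor90}: $Hr(p;L)\geq0$ whenever $p\in b\Omega$ and $\partial r(p;L)=0$.

On $\Omega$, we set
\[
  \psi=-\log(-r),\qquad\norm{X}_z^2=|X|^2+|\partial\psi(z;X)|^2,
\]
and we note that
\begin{equation}
\label{eq:psi}
  \partial\psi=\frac{\partial r}{-r},\qquad H\psi=\frac{Hr}{-r}+|\partial\psi|^2.
\end{equation}

Our first lemma is a version of Lemma 4.1 in \cite{Har19}.

\begin{lem}
\label{lem:weight}
Let $\rho\in C^2(\overline\Omega)$ satisfy $-c\delta\leq\rho\leq-\delta$, and define $\varphi\in C^2(\Omega)$ by $\rho=re^{-\varphi}$. Then $\nabla\varphi$ is bounded, and $\delta(z)|\nabla^2\varphi(z)|\to0$ as $\delta(z)\to0$.
\end{lem}

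\begin{proof}
The function $h=\rho/r$ lies between two positive constants, so it suffices to prove both claims for $h$ in place of $\varphi=-\log h$. Since $\rho$ vanishes on $b\Omega$, integration along the normal gives
\[
  h(z)=\int_0^1\nabla\rho\big(z-\theta r(z)\nu(z)\big)\cdot\nu(z)\,d\theta
\]
near $b\Omega$, where the dot is the real inner product. Hence $h\in C^1(\overline\Omega)$. Using subscripts for derivatives in real coordinates, we see that
\[
  rh_{ij}=\rho_{ij}-hr_{ij}-h_ir_j-h_jr_i
\]
extends continuously to $\overline\Omega$. We need only show that this extension vanishes at each $p\in b\Omega$. Let $z\to p$ in $\Omega$, and set $z'=z+\frac12\delta(z)e_i$, where $e_i$ is the $i$th coordinate vector. By the Mean Value Theorem, there is a point $y$ between $z$ and $z'$ with
\[
  \tfrac12\delta(z)h_{ij}(y)=h_j(z')-h_j(z)\to0.
\]
Since $y\to p$ and $|r(y)|\leq2\delta(z)$, the extension vanishes at $p$.
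\end{proof}

The next lemma is the key to the second half of Theorem \ref{thm:main}. From now on, $o(1)$ denotes a quantity that tends to zero as $\delta(z)+t\to0$, uniformly in $z$, $t$, and $X$.

\begin{lem}
\label{lem:depth}
Let $z\in\Omega$ and $t>0$ satisfy $\delta(z)+t\leq d$, and let $\norm{X}_z=1$. Set
\[
  a=\partial\psi(z;X),\qquad z_t=z-t\nu(z),\qquad X_t=X+2ta\nu(z).
\]
Then $\partial\psi(z_t;X_t)=a$ and $H\psi(z;X)\geq H\psi(z_t;X_t)-o(1)$.
\end{lem}

\begin{proof}
Write $z=p-\tau\nu(p)$ as in \eqref{eq:normal}. Since $\partial r(p;X)=\tau a$, the vector $L=X-2\tau a\nu(p)$ satisfies $\partial r(p;L)=0$. We have
\[
  z_t=p-(\tau+t)\nu(p),\qquad X_t=L+2(\tau+t)a\nu(p),
\]
so $\partial r(z_t;X_t)=(\tau+t)a$, which proves the first claim. For $0\leq x\leq d$, let
\[
  g(x)=Hr\big(p-x\nu(p);L+2xa\nu(p)\big).
\]
As $r$ is $C^3$ and $(p,L,a)$ stays in a compact set, $g(x)=g(0)+xg'(0)+o(x)$ uniformly as $x\to0$. By \eqref{eq:psi} and the first claim,
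\[
  H\psi(z;X)-H\psi(z_t;X_t)=\frac{g(\tau)}{\tau}-\frac{g(\tau+t)}{\tau+t}
  =g(0)\left(\frac1\tau-\frac1{\tau+t}\right)+o(1).
\]
Levi's condition says that $g(0)\geq0$.
\end{proof}

\section{The Strong Diederich-Forn{\ae}ss Index on $C^k$ Domains}

\begin{prop}
\label{prop:strong}
Let $\Omega\subset\mathbb{C}^n$ be a bounded pseudoconvex domain with $C^k$ boundary, $3\leq k\leq\infty$, and let $0<s<\eta<1$. Suppose that $\rho\in C^2(\overline\Omega)$ satisfies $-c\delta\leq\rho\leq-\delta$ and that $-(-\rho)^\eta$ is plurisubharmonic on $\Omega$. Then there are $\tilde\rho\in C^k(\overline\Omega)$ and $\tilde c>1$ such that $-\tilde c\delta\leq\tilde\rho\leq-\delta$ and $-(-\tilde\rho)^s$ is strictly plurisubharmonic on $\Omega$.
\end{prop}

\begin{proof}
We use the notation of Section \ref{sec:distance}. Write $\rho=re^{-\varphi}$, so that $Q_\eta(\psi+\varphi)\geq0$. Since $\nabla\varphi$ is bounded, $|X|^2+|\partial(\psi+\varphi)(z;X)|^2$ is uniformly comparable to $\norm{X}_z^2$. By Lemma \ref{lem:strict}, after adding $\eps|z|^2$ to $\varphi$ we have
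\begin{equation}
\label{eq:margin}
  Q_s(\psi+\varphi)(z;X)\geq3\kappa\norm{X}_z^2\qquad(z\in\Omega,\ X\in\mathbb{C}^n)
\end{equation}
for some $\kappa>0$. The conclusions of Lemma \ref{lem:weight} still hold for this new $\varphi$.

For small $t>0$, the $C^2$ map $z\mapsto z_t=z-t\nu(z)$ sends $\overline\Omega$ into $\Omega$. Hence $\varphi_t(z)=\varphi(z_t)$ is $C^2$ on a neighborhood of $\overline\Omega$. We claim that, when $t$ is small enough,
\begin{equation}
\label{eq:shifted}
  Q_s(\psi+\varphi_t)(z;X)\geq2\kappa\qquad\text{whenever }z\in\Omega\text{ and }\norm{X}_z=1.
\end{equation}

First let $\delta(z)+t\leq d$, and take $a$ and $X_t$ from Lemma \ref{lem:depth}, so that $|a|\leq1$, $|X|\leq1$, and $|X_t-X|\leq2t$. The map $z\mapsto z_t$ has Jacobian matrix $I+O(t)$ and second derivatives $O(t)$. Since $\nabla\varphi$ is bounded, the chain rule gives
\begin{align*}
  \partial\varphi_t(z;X)&=\partial\varphi(z_t;X_t)+O(t),\\
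  H\varphi_t(z;X)&=H\varphi(z_t;X_t)+O\big(t+t|\nabla^2\varphi(z_t)|\big).
\end{align*}
Both errors are $o(1)$ by Lemma \ref{lem:weight}, because $t\leq\delta(z)+t=\delta(z_t)$. Combining this with Lemma \ref{lem:depth} and \eqref{eq:margin}, and using $\norm{X_t}_{z_t}=1+O(t)$, we obtain
\[
  Q_s(\psi+\varphi_t)(z;X)\geq Q_s(\psi+\varphi)(z_t;X_t)-o(1)\geq3\kappa-o(1).
\]
So there is $d_1>0$ such that the inequality in \eqref{eq:shifted} holds whenever $\delta(z)\leq d_1$ and $t\leq d_1$. On the compact set $\{z\in\Omega:\delta(z)\geq d_1\}$, we have $\varphi_t\to\varphi$ in $C^2$ as $t\to0$. Thus \eqref{eq:margin} gives the inequality there too once $t$ is small, and the claim follows.

Fix such a $t$, and approximate $\varphi_t$ in $C^2(\overline\Omega)$ by a function $\tilde\varphi\in C^\infty(\overline\Omega)$, using convolution. When $\norm{X}_z=1$, both $|X|$ and $|\partial\psi(z;X)|$ are at most $1$. Hence a close enough approximation changes the left-hand side of \eqref{eq:shifted} by less than $\kappa$, and so $-e^{-s(\psi+\tilde\varphi)}$ is strictly plurisubharmonic on $\Omega$. Since $-r$ is comparable to $\delta$, we may take $\tilde\rho=Cre^{-\tilde\varphi}$ for a large constant $C$.
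\end{proof}

\begin{cor}
\label{cor:strong}
For every bounded pseudoconvex domain $\Omega\subset\mathbb{C}^n$ with $C^k$ boundary, $2\leq k\leq\infty$, we have $DF_{C^k}(\Omega)=DF_{C^2}(\Omega)$.
\end{cor}

\begin{proof}
We may assume $k\geq3$. The inclusion $C^k(\overline\Omega)\subset C^2(\overline\Omega)$ gives $DF_{C^k}(\Omega)\leq DF_{C^2}(\Omega)$. Conversely, Proposition \ref{prop:strong} gives $s\leq DF_{C^k}(\Omega)$ whenever $0<s<DF_{C^2}(\Omega)$.
\end{proof}

\end{document}
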